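# Scaling law for a dissipative discontinuous map: A proof valid at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the scaling law for the squared action of the dissipative discontinuous standard map, with no assumption of random phases. The nonlinearity $K$ is large and avoids a set of asymptotic density zero, and the dissipation $\gamma$ is small. The root mean square action follows an explicit curve, uniformly for all iteration numbers $n$. For fixed $K$ the error is polylogarithmic in $1/\gamma$, while the plateau has height of order $\gamma^{-1/2}$. The amplitude is the diffusion coefficient $D$ of the conservative map, and $D=K^2/2+O(K^{3/2}\log^4K)$. We also prove an Ornstein–Uhlenbeck limit, which determines the scaling function of the deviation $\omega$ around the average action.

## 1. Introduction

Kicked maps in action and angle variables are among the simplest models of chaotic transport. Under strong kicks the action wanders like a random walk, and a weak friction makes this diffusion saturate.

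Aguilar-Sánchez, Leonel and Méndez-Bermúdez [1] studied this transition in a dissipative version of Borgonovi's discontinuous map [2]. For $K\gg1$ they reported growth $\langle I^2\rangle\propto(nK^2)^\beta$, a plateau $I^2_{\rm sat}\propto K^{\alpha_1}\gamma^{\alpha_2}$, and a crossover $n_xK^2\propto K^{z_1}\gamma^{z_2}$, with
$$(\beta,\alpha_1,\alpha_2,z_1,z_2)=(1,2,-1,2,-1).\tag{1}$$
Their evidence consists of simulations and a calculation that treats angle and action as independent. Later work on the dissipative standard map obtained the whole time dependence and a Gaussian profile under the same independence assumption [3,4].

Rigorous results concern other settings. Ornstein–Uhlenbeck limits are known when the chaotic force does not depend on the damped variable [5,6]. Limit theorems with feedback are known for smooth expanding fast dynamics [7], and for mechanical systems such as those in [8,9]. For the conservative standard map, a diffusion limit is known on a time range that grows with the kick strength [10].

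In this paper we prove the scaling law for the deterministic map of [1], at all times. There are two obstacles. First, a bias in the kicks is amplified by $1/\gamma$, so it must be shown to be much smaller than $\gamma^{1/2}$. Second, at certain actions the map has almost neutral orbits, and an estimate for all times must exclude trapping there.

We use standard pairs, growth lemmas and comparison with a frozen map, in the manner of Chernov and Dolgopyat [8]. We also use the Schwarzian derivative as in one-dimensional dynamics [11], a linear response computation in the spirit of Ruelle [12], and Gordin's martingale approximation [13]. All dynamical estimates are proved below.

## 2. Model and procedure

Put $b=1-\gamma$ and $g(\theta)=\sin\theta\,\operatorname{sgn}(\cos\theta)$. The map is
$$T:\qquad I_{n+1}=bI_n+Kg(\theta_n),\qquad \theta_{n+1}=\theta_n+I_{n+1}.$$
Since $g$ has period $\pi$, we reduce angles to $\mathbb J=(-\pi/2,\pi/2)$. There $g=\sin$, and the discontinuity is at the ends.

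As in [1], $I_0$ is fixed and $\theta_0$ is uniform. We write $E$ for the ensemble average and a bar for the average over the iterations $0,\dots,n$. The observables are
$$\langle I^2\rangle=E\,\overline{I^2},\qquad \omega=E\big(\overline{I^2}-\overline I^{\,2}\big)^{1/2}.$$

The *frozen map* $T_y$, with $|y|\le K$, replaces the friction $\gamma I_n$ by a constant $y$. Call $f_n=\gamma I_n$, or $f_n=y$, the *force*. For both maps, $I_{n+1}-I_n=Kg(\theta_n)-f_n$.

For $n\ge1$ define integers $m_n$ by $I_n=\theta_n-\theta_{n-1}+\pi m_n$, and put $j_n=m_{n+1}-m_n$. Then
$$\pi j_n=Kg(\theta_n)-f_n-(\theta_{n+1}-2\theta_n+\theta_{n-1}).\tag{2}$$
The map $T_y$ preserves the normalized area $\mu$ on $(\mathbb R/\pi\mathbb Z)^2$. Under $\mu$, consecutive angles are independent and uniform, so $\mu(\pi j_n)=-y$. For $y=0$ set
$$c_l=\pi^2\mu(j_1j_{1+l}),\qquad D=c_0+2\sum_{l\ge1}c_l .$$
This is the Green–Kubo formula for $\lim_n\mu\big((I_n-I_0)^2\big)/n$.

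## 3. Results. Case $K\gg1$

We assume
$$\operatorname{dist}(2K,\pi\mathbb Z)\ge\delta:=K^{-1}\log^5K.\tag{3}$$
This removes a fraction $O(\delta)$ of the values near $K$. The letter $Q$ denotes a quantity bounded by $(K\log(1/\gamma))^C$, with $C$ an absolute constant.

**Theorem 1.** *There are absolute constants $K_0,C$ with the following property. If $K\ge K_0$ satisfies (3), the series for $D$ converges and*
$$D=\tfrac12K^2+O(K^{3/2}\log^4K).\tag{4}$$
*If also $0<\gamma\le K^{-C}$ and $|I_0|\le1/(\gamma K)$, then, uniformly for all $n\ge0$,*
$$EI_n=b^nI_0+O(Q),\qquad (EI_n^2)^{1/2}=\Big(b^{2n}I_0^2+D\,\frac{1-b^{2n}}{1-b^2}\Big)^{1/2}+O(Q).\tag{5}$$
*For every $|I_0|\le(K-3)/\gamma$, (5) holds for all sufficiently large $n$.*

**Theorem 2.** *Fix $K$ as in Theorem 1, and let $\gamma\to0$ with $I_0\sqrt{\gamma/D}\to u\in\mathbb R$.*

*(i) The process $\sqrt{\gamma/D}\,I_{\lfloor t/\gamma\rfloor}$ converges in law to the solution of $dU=-U\,dt+dW$, $U(0)=u$, where $W$ is Brownian motion. If $\gamma n_0\to\infty$, the process started at iteration $n_0$ converges to the stationary solution.*

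*(ii) If $\gamma n\to x\in(0,\infty]$, then $\sqrt{\gamma/D}\,\omega\to\Omega(x,u)$, where*
$$\Omega(x,u)=E\Big[\frac1x\int_0^xU^2dt-\Big(\frac1x\int_0^xU\,dt\Big)^2\Big]^{1/2},\qquad\Omega(\infty,u)=\frac1{\sqrt2}.$$

Averaging (5) over time with Minkowski's inequality gives
$$\langle I^2\rangle^{1/2}=\big[I_0^2\varphi_n+I_{\rm sat}^2(1-\varphi_n)\big]^{1/2}+O(Q),\tag{6}$$
where
$$I^2_{\rm sat}=\frac D{\gamma(2-\gamma)},\qquad\varphi_n=\frac{1-b^{2n+2}}{(n+1)(1-b^2)}.$$

### 3.1. $I_0\cong0$

With $x=\gamma n$, Eq. (6) gives the universal curve
$$\frac{\langle I^2\rangle}{I^2_{\rm sat}}\to1-\frac{1-e^{-2x}}{2x}.$$
Thus $\langle I^2\rangle\sim Dn/2$ for $Q^2\ll n\ll1/\gamma$, and $\langle I^2\rangle\sim D/(2\gamma)$ for $n\gg1/\gamma$. The two regimes meet at $n_x=1/\gamma$. Together with (4), this proves (1) as $\gamma\to0$ and then $K\to\infty$.

### 3.2. $I_0\gg K$

The first part of (5) is the exponential decay of the mean action. The main term of (6) increases or decreases according as $I_0^2$ is below or above $I^2_{\rm sat}$. The threshold dissipation is therefore
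$$\gamma_C\sim\frac D{2I_0^2}\sim\frac{K^2}{4I_0^2},$$
and it depends on the initial action. Extrapolated to the choice $I_0=100K$ of [1], this gives $2.5\times10^{-5}$. That is consistent with the change found there between $\gamma=10^{-4}$ and $10^{-5}$.

### 3.3. Analytical derivation of the scaling law

Below, $C,c>0$ are absolute constants, $K$ is large, and $\gamma$ is below a high power of $1/K$. We ignore the null set of orbits that hit the discontinuity.

Let $\mathcal R_\pm=\pm K+\pi\mathbb Z$ and $\mathcal R=\mathcal R_+\cup\mathcal R_-$. By (3), the sets $\mathcal R_\pm$ are at least $\delta$ apart and at least $\delta/2$ from $0$.

A force $f$ is *central* if $|f|\le\delta/4$, and *regular* if $\operatorname{dist}(f,\mathcal R)\ge\varepsilon$. Here $\varepsilon\le K^{-2}$ is a power of $K$, fixed in Section 3.3.4; the constants in the lemmas' estimates do not depend on it. We put $\Theta=1$ when all forces involved are central, and $\Theta=1/\varepsilon$ when they are only known to be regular.

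#### 3.3.1. Curves and regeneration

**Lemma 1.** *If $\gamma|I_0|\le K-3$, then $\gamma|I_n|\le K-3/2$ for all $n$.*

*Proof.* Choose $I_*\in\frac14+\pi\mathbb Z$ with $|\gamma I_*-(K-2)|\le\pi\gamma$. Suppose $I_n\le I_*<I_{n+1}$. Then $I_n>I_*-K$, so
$$0<I_{n+1}-I_n\le2.1-K(1-g(\theta_n)).$$
Hence $\theta_n=\pi/2-O(K^{-1/2})$ and $I_{n+1}\in(I_*,I_*+2.1]$. So $\theta_{n+1}$ is at least $1/5$ from the discontinuity, and
$$I_{n+2}\le I_{n+1}+2.1-K(1-\cos\tfrac15)<I_*.$$
Thus $I_n\le I_*+2.1$ for all $n$. The lower bound follows by symmetry. ∎

In particular, each step changes $I$ by at most $2K$.

A smooth graph $I=h(\theta)$ over a subinterval of $\mathbb J$ is *admissible* if $s=1-h'$ is convex with values in $[0,1]$. Along it, the next angle has derivative
$$\lambda=1+b(1-s)+K\cos\theta\ge1,$$
which is concave. For $T_y$, read $b=1$ and $\gamma=0$ in all derivative formulas.

The image curve has $s=1/\lambda$. Its second derivative in the new angle is $-\lambda''/\lambda^4+3\lambda'^2/\lambda^5\ge0$. So the image, cut at the discontinuity, consists of admissible curves.

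Let $\Lambda_n=\partial\theta_n/\partial\theta_0$ along the curve. Then $\Lambda_{-1}=s$, $\Lambda_0=1$ and
$$\Lambda_{n+1}-\Lambda_n=b(\Lambda_n-\Lambda_{n-1})+K\cos\theta_n\,\Lambda_n.\tag{7}$$
Concavity of $\lambda$ means that each step has nonpositive Schwarzian derivative, and this property survives composition. Hence $\Lambda_n^{-1/2}$ and $1/\Lambda_n$ are convex between cuts. The density $1/\Lambda_n$ therefore has variation at most twice its supremum, and its superlevel sets have at most two components.

A *segment* is an admissible curve carrying a constant multiple of $d\theta$; the constant is its *height*. It is *full* if it lies over all of $\mathbb J$ and $s\le1/2$. A *combination* is an integral of segments with signed heights. Its mass and height are the integrals of the absolute masses and heights. Slicing along superlevel sets turns a density $\rho$ into a combination of mass $\int|\rho|$ and height at most $\sup|\rho|+\operatorname{Var}\rho$.

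Put $\eta=K^{-1}\log^2K$. The *corner* is the set $|\theta|>\pi/2-\eta$, and the rest of $\mathbb J$ is the *bulk*. In the bulk, $\lambda\ge\frac12\log^2K$.

A *cycle* starts on a segment. It consists of a run of $t\ge0$ steps from the corner, followed by one step from the bulk. At its end we slice the image density and then cut at the discontinuity. Points that land on a full segment *regenerate*. The other segments are *leftovers*. All of them start new cycles, with $s\le1/2$.

To realize the slicing, assign a point where the density is $\rho$ to a layer chosen uniformly in $(0,\rho)$. This does not affect its orbit. Given the pieces and layers chosen so far, the point is uniform on its segment at the start of each cycle.

**Lemma 2.** *Start from a segment of height 1.*

*(a) If all forces up to time $n$ are regular, the mass that has not regenerated by time $n$ is at most $C\Theta e^{-n/\Theta}$. If the segment is also full, its $n$-th image is a combination of height at most $C(n+1)$, with $m_1,\dots,m_n$ constant on each segment.*

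*(b) For $T$, on orbits obeying the bound of Lemma 1, that mass is always at most $CKe^{2/\gamma-n/(2K)}$.*

*(c) For $T_y$ with $y$ regular, let $\mathcal Z_k$ be the maximal intervals on which $\theta_0,\dots,\theta_k$ avoid the discontinuity. Put $V_k=\sum_{Z\in\mathcal Z_k}\sup_Z\Lambda_k^{-2}$. Then $V_k\le C\Theta e^{-k/\Theta}$. If $s\le1/2$, the $V_k$ are also bounded by a fixed sequence with sum at most $C$.*

*Proof.* **Counting pieces.** Call $n$ *interior* if $\theta_{n-1},\theta_n,\theta_{n+1}$ all lie in the corner. If $\theta_n$ then has sign $\pm$, Eq. (2) gives
$$\operatorname{dist}(f_n,\mathcal R_\pm)\le4\eta+K\eta^2/2\le\delta/\log K.\tag{8}$$
The force changes by at most $2\gamma K$ per step. So all interior points of a run have the same sign, and a run of given length has at most 8 sign patterns.

Each half of the corner has an image of length less than 1. Hence the points with run length $t$ form at most 16 intervals on which $\theta_0,\dots,\theta_t$ are uncut. Those with run length at least $t$ form at most 24.

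**Expansion in a run.** Let $w(t)$ bound $1/\Lambda_t$ on points with run length at least $t$. By (7), $\Lambda_t\ge1+(1-s)\sum_{k=1}^tb^k$. So we may take
$$w(t)\le\frac C{\min(t+1,1/\gamma)}\qquad\text{if }s\le1/2.\tag{9}$$
For central forces, (8) excludes interior points, so $w(t)=0$ for $t\ge3$.

For regular forces we claim $w(t)\le Ce^{-t\sqrt\varepsilon/4}$, for any $s$. Take a run with positive sign and write $\theta_n=\pi/2-u_n$. In its interior,
$$u_{n+1}-2u_n+u_{n-1}=F_n+K(1-\cos u_n),$$
where $F_n$ is the small representative of $f_n-K$ modulo $\pi$. We have $|F_n|\ge\varepsilon$, so $F_n$ has constant sign.

Let $r=\lceil\varepsilon^{-1/2}\rceil$. Sum this identity over an interior window $[i-r,i+r]$ with weights $p_n=r-|n-i|$, whose total is $r^2$. The left side is at most $2\eta$ in absolute value. This is impossible if $F_n>0$. If $F_n<0$, it gives $\sum p_nK(1-\cos u_n)\ge1/2$. Since $1-\cos u_n\le\eta\cos\theta_n$, Eq. (7) yields
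$$\frac{\Lambda_{i+r}}{\Lambda_{i-r}}\ge\frac12\sum_np_nK\cos\theta_n\ge\frac1{4\eta}>e.$$
The claim follows.

**Proof of (a).** Each component of a layer leaves at most two leftovers. So a cycle with run length $t$ multiplies the leftover height by at most $a(t)=Cw(t)/\log^2K$. For $s\le1/2$, the bounds on $w$ give
$$\sum_ta(t)e^{(t+1)/\Theta}\le\frac{C\log(2\Theta)}{\log^2K}\le\frac12.$$
For the first cycle, where $s$ is arbitrary, this sum is at most $C\Theta$. The unregenerated mass is at most
$$24\pi\sum_{r\ge0}\ \sum_{t_1,\dots,t_r}a(t_1)\cdots a(t_r)\,w\Big(n-\sum_i(t_i+1)\Big).\tag{10}$$
Multiplying by $e^{n/\Theta}$ and summing the geometric series proves the first assertion.

For a full initial segment, let $H_n$ be the total height of the segments that start a cycle at time $n$. Full segments contribute at most 1, and leftovers at most $\frac12\max_{k<n}H_k$. So $H_n\le2$. Each such segment accounts for at most 24 pieces at any later time within its cycle. This proves the second assertion.

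**Proof of (b).** Let $\chi(I)=\pm1$ when $\gamma I$ is within $\delta/3$ of $\mathcal R_\pm$, and $\chi(I)=0$ otherwise. Put $\psi(I)=K^{-1}\int_0^I\chi$. Then $|\psi|\le1/\gamma$, and each step changes $\psi$ by at most 2.

By Lemma 1, an interior step of sign $\pm$ moves $I$ by at least 1 in the direction $\pm$. By (8), it increases $\psi$ by at least $1/K$. A cycle has at most three other steps. So an orbit that completes $r$ cycles in $n$ steps satisfies
$$n/K\le2/\gamma+7(r+1).$$
We may therefore insert the factor $e^{2/\gamma+7(r+1)-n/K}\ge1$ in every term of (10) that occurs. By (9),
$$\sum_te^7a(t)e^{-(t+1)/(2K)}\le C/\log K\le\tfrac12 .$$
For the first cycle this sum is at most $CK$. This proves (b).

**Proof of (c).** On the image of a bulk interval, $1/\lambda$ is convex, is at most 1, and has integral at most $\pi$. The sum of its suprema over the cut pieces is thus at most $C$. The same sum for $\lambda^{-2}$ is at most $C/\log^2K$. Hence $V_k$ is bounded by (10) with $n=k$ and the last factor squared. Both assertions follow, using $\sum w(t)^2\le C$ from (9). ∎

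#### 3.3.2. Response to a displacement

**Lemma 3.** *Let $y$ be regular. Let $h_0,h_1$ be admissible over the same interval, and put $\Delta=h_1-h_0$ and $\|\Delta\|=\sup|\Delta|+\operatorname{Var}\Delta$. Let $\Phi$ be a function of the symbols $m_1,\dots,m_M$ of $T_y$, with $|\Phi|\le1$. Then*
$$\Big|\int\Phi(\sigma,h_1(\sigma))\,d\sigma-\int\Phi(\sigma,h_0(\sigma))\,d\sigma\Big|\le C\Theta^2\|\Delta\|.$$

*Proof.* The curves $h_\tau=h_0+\tau\Delta$, $0\le\tau\le1$, are admissible. Consider the orbit of $(\sigma,h_\tau(\sigma))$. The derivative $\partial_\tau\theta_k$ solves (7), with values $0$ and $\Delta$ at $k=0$ and $k=1$. Its Wronskian with $\Lambda_k$ is constant, so
$$\frac{\partial_\tau\theta_i}{\Lambda_i}=\sum_{k<i}q_k,\qquad q_k=\frac\Delta{\Lambda_k\Lambda_{k+1}}.$$

The set of $\sigma$ with given symbols is an interval whose ends are Lipschitz in $\tau$. The function $\Phi$ jumps only where some $\theta_i$ first meets the discontinuity, and such a point moves with velocity $-\sum_{k<i}q_k$. Hence, for almost every $\tau$,
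$$\frac d{d\tau}\int\Phi\,d\sigma=\sum_{k<M}\sum_{Z\in\mathcal Z_k}\int_Zq_k\,d\Phi=\sum_{k<M}\sum_{Z\in\mathcal Z_k}\Big([q_k\Phi]_{\partial Z}-\int_Z\Phi\,\partial_\sigma q_k\,d\sigma\Big).\tag{11}$$
By convexity of $1/\Lambda_k$ and $1/\Lambda_{k+1}$, the $k$-th term is a signed measure of mass at most $C\|\Delta\|V_k$, applied to $\Phi$. Lemma 2(c) finishes the proof. ∎

The *level* of a full segment is the value of $\gamma I$ at its midpoint. From now on, full segments are normalized to mass 1.

**Lemma 4.** *Start from a full segment of level $y$. Suppose that the forces of $T$ up to time $M+1$ are regular, and that $y'$ is regular. Then the laws of $(j_1,\dots,j_M)$ under $T$ and $T_{y'}$ differ in total variation by at most*
$$C\Theta^2M^2\big(|y-y'|+\gamma KM\big).$$

*Proof.* Compare the hybrid evolutions that use $T$ for the first $k$ steps and $T_{y'}$ afterwards. Since $T(\theta,I)=T_{y'}(\theta,bI+y')$, consecutive hybrids differ by replacing each curve $h$ at time $k$ with $bh+y'$. That curve is admissible, and $\|\Delta\|\le|y-y'|+C\gamma KM$. Apply Lemma 3 to the combination in Lemma 2(a), and sum over $k$. ∎

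#### 3.3.3. Loss of memory and the diffusion coefficient

Fix a regular $y$. Let $A_m$ be the supremum, over full segments, of the total variation distance between the law of $(j_k)_{k\ge m}$ under $T_y$ and its law under $\mu$. The sequence $A_m$ is nonincreasing.

**Lemma 5.** *We have $A_2\le CK^{-1/2}$ and*
$$A_m\le C\exp\Big(-\frac{c\sqrt m}{\Theta\log(K\Theta)}\Big).$$

*Proof.* Let $\Phi$ be the indicator of an event that depends on finitely many $j_k$ with $k\ge m$, minus its $\mu$-probability. Let $\nu$ be a combination placed at time $k$. Waiting $t$ steps for regeneration, Lemma 2(a) gives, for $m>k+t$,
$$|\nu(\Phi)|\le\operatorname{mass}(\nu)\,A_{m-k-t}+C\Theta e^{-t/\Theta}\operatorname{height}(\nu).\tag{12}$$

**The first step.** Let $\ell$ be a full segment. Take the intervals in $\{\cos\theta\ge K^{-1/2}\}$ that are mapped onto $\mathbb J$, discard the first and last, and call the others $J_i$. Each $J_i$, and the complement of their union, has length $O(K^{-1/2})$.

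The images of the $J_i$ have $s\le K^{-1/2}$. They also have $|s'|\le1$, because $s$ is convex and bounded on the adjacent images too. The image density is $s/\pi$, with total variation $O(K^{-1/2})$ over these curves.

Let $\ell_i$ be the full segment on the image of $J_i$. Let $L_v$ be the full segment $I=\theta-v$, so that $\mu=\pi^{-1}\int_{\mathbb J}L_v\,dv$. Modulo translations of $I$ by $\pi$,
$$T_y\ell-\mu=\frac1\pi\sum_i\int_{J_i}(\ell_i-L_v)\,dv+\nu_*,\tag{13}$$
where $\nu_*$ has mass $O(K^{-1/2})$ and height $O(K)$.

Compare both $\ell_i$ and $L_v$ with $L_{\inf J_i}$. Each displacement $\Delta$ has one sign, and $\|\Delta\|\le CK^{-1/2}$. Let $\nu_k$ be the $k$-th term of (11), integrated over $\tau$. Its mass is at most $CK^{-1/2}$ times the bound for $V_k$ in Lemma 2(c). These masses sum to $O(K^{-1/2})$, which proves the estimate for $A_2$.

**The height of $\nu_k$.** We show that $\nu_k$ is a combination of height at most $K^{C(k+1)}$, placed at most $k+1$ steps later.

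There are at most $(CK)^k$ intervals $Z$. The function $h_\tau''$ is monotone and bounded. Differentiating (7) thus bounds by $K^{C(k+1)}$ the derivatives in $\sigma$ and $\tau$ of each $\Lambda_l$ with $l\le k+1$. It bounds the supremum and variation of $\partial_\sigma q_k$ on $Z$ in the same way. This settles the integral terms of (11).

Group the boundary terms by their symbols, their side, and the time $i\le k$ at which the endpoint lies on the discontinuity. Parametrize the orbits of a group by $x=I_i$. By (7), run forwards and backwards, each $\theta_l$ is monotone in $x$, while $\theta_0$ and $I_0$ are monotone in opposite senses. The orbits that start between $h_0$ and $h_1$ therefore form an interval of $x$, along which $\sigma$ and $\tau$ are monotone.

Along this interval $dx=\Delta\,d\tau/\Lambda_i$. So the group is a measure on a vertical line, with density $\pm\Lambda_i/(\Lambda_k\Lambda_{k+1})$ of variation at most $K^{C(k+1)}$. One more step, with the one-sided value of $g$, maps that line to a curve with $s=0$. This proves the assertion.

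**Iteration.** Apply (12) to $\nu_*$ and to the $\nu_k$ with $k<k_0$. Bound the other $\nu_k$ by their masses. This gives
$$A_{m+k_0+t+2}\le CK^{-1/2}A_m+K^{Ck_0}\Theta e^{-t/\Theta}+C\Theta^2e^{-k_0/\Theta}.$$
Given an integer $r\ge1$, take $k_0\asymp r\Theta\log(K\Theta)$ and $t\asymp k_0\Theta\log(K\Theta)$, with large constants. The right side is then at most $A_m/2+2^{-r}$. After $r$ iterations, $A_m\le3\cdot2^{-r}$ for $m\ge Cr^2\Theta^2\log^2(K\Theta)$. ∎

*Proof of (4).* Take $y=0$, so that $\Theta=1$. Under $\mu$, conditioning on $\theta_k=v$ gives the segment $L_v$ at time $k+1$. By (2), $j_1$ is a sum of functions of the single angles $\theta_0,\theta_1,\theta_2$. Hence $|c_l|\le CK^2A_{l-2}$ for $l\ge3$. Lemma 5 gives
$$\sum_{l\ge4}|c_l|\le CK^{3/2}\log^4K.$$

For $l\le3$ we have $c_l=K^2\mu\big(g(\theta_0)g(\theta_l)\big)+O(K)$. The correlation equals $1/2$ for $l=0$ and vanishes for $l=1$. After conditioning on $\theta_0$, it is $O(K^{-1/2})$ for $l=2$ by (13), and for $l=3$ by (2) and the bound on $A_2$. ∎

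#### 3.3.4. Control of large excursions

**Lemma 6.** *Let $0<d\le1$ and $\delta/16\le y_-\le y_+\le K$. Suppose that all forces in $[y_--2d,\,y_++3d]$ are regular. Put $\kappa=(K\Theta/d)^{-C}$ and assume $\gamma\le\kappa^2$. Start $T$ from a full segment with level in $[y_-,y_+]$. With probability at least $1-e^{-\kappa/\gamma}$, the orbit regenerates at a level in $[y_--d,\,y_-)$ within time $\gamma^{-3}$, and before $\gamma I$ exceeds $y_++3d$.*

*Proof.* Let $N$ be a large power of $K\Theta/d$. A *block* runs from a regeneration to the first regeneration at least $N$ steps later. Call it *long* if it lasts more than $t_*=d/(3\gamma K)$ steps. During $t_*$ steps, the force stays within $d$ of the starting level.

Consider a block that starts at a level $y\in[y_-,y_++d]$. Summing Lemma 2(a) over the last regeneration before time $N$ gives
$$P(\text{duration}>N+t)\le C\Theta^2e^{-t/\Theta}\qquad(N+t\le t_*).\tag{14}$$
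Lemmas 4 and 5, with $y'=y$, give
$$E(I_N-I_0)=-(N-1)y+O\big((K\Theta)^C+\Theta^2K^2\gamma N^4\big).$$

Let $Y$ be the change of level over the block, divided by $\gamma$. Then $|Y|\le2K\cdot\text{duration}+\pi$. The last two estimates imply $E[Y;\text{not long}]\le-1$ for large $N$. With $\alpha=(KN)^{-3}$, Taylor's formula and (14) give
$$E[e^{\alpha Y};\text{not long}]\le1-\alpha/2.$$

So $(1-\alpha/2)^{-i}\exp(\alpha\cdot\text{level}/\gamma)$, evaluated after $i$ blocks, is a supermartingale. We kill it at a long block and stop it on leaving $[y_-,y_++d]$. There are three ways to fail:

- It exits upwards, with probability at most $e^{-\alpha d/\gamma}$.
- It survives $\gamma^{-2}$ blocks, with probability at most $e^{\alpha K/\gamma}(1-\alpha/2)^{\gamma^{-2}}$.
- One of these blocks is long, with probability at most $C\gamma^{-2}\Theta^2e^{-(t_*-N)/\Theta}$.

These bounds sum to less than $e^{-\kappa/\gamma}$. ∎

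By symmetry, the lemma also holds at negative levels.

Put $L=\lceil\log^5(1/\gamma)\rceil$. Let $G_n$ be the event that the first regeneration at a time $\ge n$ occurs by time $n+L$, at a level of modulus at most $\delta/7$.

**Lemma 7.** *If $|I_0|\le1/(\gamma K)$, then $P(G_n^c)\le\gamma^{10}$ for all $n\ge1$. If $|I_0|\le(K-3)/\gamma$, the same holds for all large $n$.*

*Proof.* Call a regeneration *inner* if its level has modulus at most $\delta/16$. An *excursion* is the stretch of orbit between consecutive inner regenerations. It is *bad* if $\gamma|I|$ exceeds $\delta/8$ during it.

**Bad excursions are rare.** Take $d=\delta/64$. By Lemma 2(a), the first regeneration of an excursion moves the level by at most $d$, except with probability $Ce^{-d/(3\gamma K)}$. Then apply Lemma 6 with $y_-=\delta/16$, $y_+=y_-+d$ and $\Theta=1$. An excursion is thus bad with conditional probability at most $e^{-\kappa_0/\gamma}$, where $\kappa_0=K^{-C}$ does not depend on $\varepsilon$. Now fix $\varepsilon$ as a power of $K$ with $\varepsilon\le\kappa_0/200$.

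**Return from any level.** Start from a full segment of level above $\delta/16$; negative levels are symmetric. The *layers* $\{\operatorname{dist}(y,\mathcal R)<5\varepsilon\}$ meet $[0,K]$ in at most $K$ intervals. Between layers, Lemma 6 with $d=\varepsilon$ carries the orbit to the next layer down, or to an inner regeneration, with probability at least $1/2$.

Inside a layer, require that $\theta\le-\pi/6$ and that the point regenerate in one step. This has probability $1/3-o(1)\ge1/4$, and it lowers the level by at least $\gamma K/3$. At most $30\varepsilon/(\gamma K)+1$ such steps cross a layer. An inner regeneration therefore occurs within time $\gamma^{-4}$ with probability at least
$$2^{-K-1}\,4^{-30\varepsilon/\gamma-K}\ge e^{-50\varepsilon/\gamma}.$$

After a failure, wait for the next regeneration and try again. By Lemma 2(b), the duration of each attempt has conditional second moment $O(\gamma^{-8})$. So the duration of an excursion has conditional $L^2$ norm at most
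$$B=C\gamma^{-4}e^{50\varepsilon/\gamma}.$$

**A given time.** Sum over the time $n-t$ at which the excursion containing $n$ began. The probability that this excursion is bad is at most
$$\sum_{t\ge1}\min\big(e^{-\kappa_0/\gamma},B^2/t^2\big)\le CBe^{-\kappa_0/(2\gamma)}\le\gamma^{11}.$$
If it is not bad, the regenerations on either side of $n$ have levels of modulus at most $\delta/7$.

From such a level, the forces stay central for $t_0=\delta/(20\gamma K)$ steps. The waiting time for the next regeneration thus exceeds $t$ with probability at most $Ce^{-\min(t,t_0)}$. Use this bound for $t\le\gamma^{-2}$ and Lemma 2(b) beyond. The sum over $t\ge L$ is at most $\gamma^{11}$.

Finally, the initial line is admissible, with $s=1$. If $|I_0|\le1/(\gamma K)$, it has an inner regeneration within $L$ steps, except with probability $Ce^{-L}$. For the larger range of $I_0$, an inner regeneration occurs almost surely, by Lemma 2(b) and the return estimate. ∎

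#### 3.3.5. Proof of Theorem 1

Put $\zeta_k=\pi(m_{k+1}-bm_k)=\pi j_k+\gamma\pi m_k$. Then $|\zeta_k|\le2K$ and
$$I_n=b^nI_0+\sum_{k=1}^{n-1}b^{n-1-k}\zeta_k+O(K).\tag{15}$$
Let $\mathcal F_n$ be the history up to the first regeneration at a time $\ge n$; it is trivial for $n\le0$. The variable $\zeta_k$ is $\mathcal F_{k+1}$-measurable. Define
$$e_k=E[\zeta_k\mid\mathcal F_{k-2L}],\qquad\tilde\zeta_k=\zeta_k-e_k.$$
The $\tilde\zeta_k$ have mean zero and are orthogonal at lags greater than $2L$.

Let $k>2L$. On $G_{k-2L}$ the orbit starts afresh from a full segment, between $L$ and $2L$ steps before time $k$. Its level $y$ is central, and $y=\gamma\pi m_k+O(Q\gamma)$. Lemma 5 gives $A_L\le\gamma^{20}$.

Lemma 4 with $y'=y$ now gives $E[\pi j_k\mid\mathcal F_{k-2L}]=-y+O(Q\gamma)$. The terms containing $y$ cancel in $e_k$. With Lemma 7,
$$\|e_k\|_2\le Q\gamma.\tag{16}$$
Lemma 4 with $y'=0$ gives in the same way, for $0\le l\le2L$,
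$$\big\|E[\tilde\zeta_k\tilde\zeta_{k+l}\mid\mathcal F_{k-2L}]-c_l\big\|_1\le Q\gamma\,(1+E|I_k|).\tag{17}$$

Let $S_n=\sum_{k=1}^{n-1}b^{n-1-k}\tilde\zeta_k$ and $v_n=(1-b^{2n})/(1-b^2)$. The first $2L$ terms $e_k$ contribute $O(Q)$ to (15), and so do the others, by (16). Hence
$$\|I_n-b^nI_0-S_n\|_2\le Q.\tag{18}$$
Since $ES_n=0$, this proves the first part of (5).

Orthogonality gives $ES_n^2\le Qv_n$, so $E|I_k|\le b^k|I_0|+Q\sqrt{v_k}$. Now expand $ES_n^2$ and use (17). Three errors are $O(Q)$ each: the end terms, the replacement of $b^l$ by 1 for $l\le2L$, and the tail of $\sum c_l$. Therefore
$$|ES_n^2-Dv_n|\le Q+Q\gamma\sum_{k<n}b^{2(n-1-k)}(1+E|I_k|)\le Q\big(b^n|I_0|+\sqrt{v_n}\big).$$
With $P_n^2=b^{2n}I_0^2+Dv_n$, this says $E(b^nI_0+S_n)^2=P_n^2+O(QP_n)$. Taking square roots and using (18) proves the second part of (5).

For $|I_0|\le(K-3)/\gamma$, Eqs. (16) and (17) hold for all large $k$. The finitely many earlier terms are multiplied by $b^{n-1-k}\to0$, so the same proof applies for large $n$. ∎

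#### 3.3.6. Proof of Theorem 2

Fix any starting time $n_0=n_0(\gamma)\ge1$. The sum
$$\mathcal M_i=\sum_{k\ge n_0}E[\tilde\zeta_k\mid\mathcal F_i]$$
is finite and defines a martingale. It differs from $\sum_{n_0\le k<i}\tilde\zeta_k$ by $O(KL)$.

Sample it every $N=\lfloor\gamma^{-1/4}\rfloor$ steps. The increments are uniformly $o(\gamma^{-1/2})$. By (5), (17) and orthogonality, their conditional variances equal $DN+o(N)$ in $L^1$, uniformly in time.

The martingale invariance principle [14] states that a martingale whose increments tend uniformly to zero, and whose summed conditional variances tend to $t$ in probability, converges to Brownian motion. With (16), it gives
$$\sqrt{\gamma/D}\sum_{n_0\le k<n_0+t/\gamma}\zeta_k\ \Rightarrow\ W(t).$$
Summation by parts in (15) yields the limit $ue^{-t}+\int_0^te^{-(t-t')}dW(t')$.

If $\gamma n_0\to\infty$, start the sum at $n_0-t_1/\gamma$. By (5), the rescaled earlier contribution is $O(e^{-t_1})$ in $L^2$. Letting $t_1\to\infty$ gives the stationary process. This proves (i).

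For finite $x$, part (ii) follows from the continuous mapping theorem and the $L^2$ bound in (5).

For $x=\infty$, consider any sequence of times $k$ along which $\gamma k$ has a limit in $[0,\infty]$. Both the law and the second moment of $\sqrt{\gamma/D}\,I_k$ converge to those of the same Gaussian. Hence $\gamma I_k^2/D$ is uniformly integrable as $\gamma\to0$.

Split $[0,n]$ into windows of length $t_1/\gamma$, and let $\gamma\to0$ and then $t_1\to\infty$. By (i) and ergodicity of the stationary process, the time averages of the rescaled action and of its square tend in $L^1$ to $0$ and $1/2$. This gives $\Omega(\infty,u)=1/\sqrt2$. ∎

## 4. Conclusions

The deterministic dissipative discontinuous map obeys the scaling law reported in [1], uniformly in time, with amplitude given by the Green–Kubo coefficient $D$. Table 1 lists the leading behavior that follows from (6).

| $\langle I^2\rangle$ | $I_0\cong0$ | $Q\ll I_0\ll I_{\rm sat}$ | $I_{\rm sat}\ll I_0\le1/(\gamma K)$ |
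|---|---|---|---|
| $I_0^2$ | — | $n\ll2I_0^2/D$ | $n\ll1/(2\gamma)$ |
| $Dn/2$ | $Q^2\ll n\ll1/\gamma$ | $2I_0^2/D\ll n\ll1/\gamma$ | — |
| $I_0^2/(2\gamma n)$ | — | — | $1/(2\gamma)\ll n\ll I_0^2/D$ |
| $D/(2\gamma)$ | $n\gg1/\gamma$ | $n\gg1/\gamma$ | $n\gg I_0^2/D$ |

*Table 1. Regimes of $\langle I^2\rangle$ as $\gamma\to0$, with $D\sim K^2/2$ for large $K$.*

The results are asymptotic. We have not computed $K_0$ or $C$, so the particular parameters simulated in [1] are not certified. We do not know whether the values of $K$ excluded by (3) behave differently. The proof uses $g'\ge0$ between discontinuities, and it does not apply to the smooth standard map.
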